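# On the sufficiency of incremental homogeneity for the elimination of the sweeping interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that one-time incremental homogeneity suffices for three results that have been thought to need stronger symmetries. The setting is that of smooth random solutions of the incompressible Navier–Stokes equations, unforced or driven by a homogeneous Gaussian force that is white in time. First, the sweeping terms of all orders vanish on the whole space, and on a bounded domain they obey an estimate that proves Gkioulekas's conjecture $\Delta_n>0$ in the form $\Delta_n\ge 2/3$. Second, the $4/5$-law holds without averaging over position. Third, incremental homogeneity of the initial data is conserved exactly in the frame of a fluid particle. The Eulerian and quasi-Lagrangian one-time statistics then agree at a later time if and only if the Eulerian field is incrementally homogeneous at that time. This replaces a many-time hypothesis by the weakest member of the homogeneity hierarchy. We also show that the Eulerian field can lose incremental homogeneity at once, as Frisch, Bec and Aurell expected, and we compute the leading term of the loss.

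## 1. Introduction

Kolmogorov's theory of turbulence [1,2] is a theory of velocity differences. It concerns the structure functions

$$
S_n(r)=\big\langle\{[u(x+re,t)-u(x,t)]\cdot e\}^n\big\rangle\sim r^{\zeta_n},\tag{1}
$$

where $e$ is a unit vector and $r$ lies in the inertial range. Its central exact result is the $4/5$-law $S_3(r)=-\frac45\varepsilon r$, with $\varepsilon$ the mean dissipation rate. It is natural to impose statistical symmetries only on the differences, as Frisch does [3]. Translation invariance of their one-time statistics is called *incremental homogeneity*.

The difficulty is that the differences do not obey a closed equation. They are also carried along by the velocity itself, and this is the sweeping interaction [4]. The quasi-Lagrangian transformation of Belinicher and L'vov [5] removes it by passing to the frame of a fluid particle. To draw Eulerian conclusions, one must then know that the two frames have the same one-time statistics [6].

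Gkioulekas [7] examined these steps using a hierarchy of homogeneity classes $\mathcal H_0\supseteq\mathcal H_1\supseteq\cdots\supseteq\mathcal H_\omega^*$, in which $\mathcal H_0$ is incremental homogeneity. He eliminated the sweeping terms and obtained $\zeta_3=1$ under $\mathcal H_1$. He derived the equality of the Eulerian and quasi-Lagrangian statistics under the many-time condition $\mathcal H^*_\omega$. He also conjectured that, under $\mathcal H_0$ alone, the sweeping term of order $n$ at scale $R$ is smaller than the cascade term by a factor $R^{\Delta_n}$ with $\Delta_n>0$. Frisch, Bec and Aurell [8] had questioned whether incremental homogeneity is compatible with the dynamics at all.

We show that the equations of motion make the stronger assumptions unnecessary. The argument has two parts.

The first concerns the balance equations. Apart from a small far-field pressure term, $\mathcal H_0$ makes every term other than the sweeping term independent of position. The sweeping term must then be independent of position too. Since it is also a divergence, it is controlled by the flux through a distant boundary. This gives the elimination of sweeping (Theorem 1), the conjecture (Corollary 2), and the $4/5$-law (Theorem 2).

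The second concerns the particle frame. Galilean invariance and $\mathcal H_0$ at the initial time make all fluid particles statistically equivalent. Conservation of volume turns this into translation invariance around any one particle. This gives our main result, Theorem 3: **the Eulerian and quasi-Lagrangian statistics agree whenever $\mathcal H_0$ holds at the time the particle is released and at the time of observation.**

Section 2 reviews earlier work and states the hypotheses. Section 3 treats the sweeping terms and the $4/5$-law, and Section 4 the quasi-Lagrangian formulation. Section 5 examines the sharpness of the results, and Section 6 concludes. The appendices prove uniqueness in our class of solutions and construct solutions with unbounded structure functions.

## 2. Theoretical background

### 2.1. Earlier approaches

Monin and Yaglom [9] used a particle frame to derive the $4/5$-law for locally homogeneous turbulence. Lindborg [10] objected to their treatment of the pressure. Hill [11,12] repaired the derivation, using a notion of local homogeneity that also constrains averages containing an undifferenced velocity. L'vov and Procaccia [13] isolated the sweeping term at every order and removed it by global homogeneity. In [7] it is estimated within a Gaussian model, and it is retained in the later work [14].

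Frisch, Bec and Aurell [8] showed numerically that the Burgers equation destroys incremental homogeneity. They outlined a perturbative proof and considered its extension to the Euler and Navier–Stokes equations likely. They also concluded that an extra term would survive in the $4/5$-law even for an incrementally homogeneous flow. For the Burgers equation, Carraro and Duchon [24] had defined "intrinsic" statistical solutions directly on the increments. For Brownian data their statistics are recovered far from the reference point [25].

Rigorous versions of the $4/5$-law are known for much rougher solutions than ours [15–20]. They integrate over position or assume global homogeneity, so they do not decide what $\mathcal H_0$ implies at a given position. The equality of Eulerian and Lagrangian one-time statistics in incompressible flow goes back to Lumley [21] and was made rigorous in [22,23]. Those results assume that the law of the whole space-time velocity field is invariant under spatial translations.

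We borrow several tools. Averaging the sweeping term over position to obtain a boundary flux appears in [12], and radial test functions are used in [16,17,19]. The exchange of origins in Proposition 4 is the mass-transport argument of Palm theory [26]. Proposition 5 is a shift-coupling inequality [27]. Appendix A follows Yudovich's method [28], as adapted to unbounded flows by Cobb and Koch [29].

### 2.2. The hypotheses

Let $d\ge2$, $\nu\ge0$ and $0\le t\le T$. We write the Navier–Stokes equations as

$$
u(x,t)=u(x,0)+\int_0^t(\nu\nabla^2u-u\cdot\nabla u-\nabla p)(x,s)\,ds+\Xi(x,t),\qquad\nabla\cdot u=0,\tag{2}
$$

where the solenoidal field $\Xi$ is the time integral of the force. All fields are smooth in $x$, with spatial derivatives continuous in $(x,t)$. The divergence of (2) gives

$$
-\nabla^2p=\Theta,\qquad\Theta\equiv\partial_\alpha u_\beta\,\partial_\beta u_\alpha.\tag{3}
$$

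A *random solution* is one adapted to a filtration for which $\Xi$ is a Wiener process with covariance

$$
\langle\Xi_\alpha(x,t)\Xi_\beta(x',t')\rangle=\min(t,t')\,Q_{\alpha\beta}(x-x'),\tag{4}
$$

with $Q$ smooth. In particular, $\Xi$ is independent of $u(\cdot,0)$. The unforced case $Q=0$ is included. Section 3 uses the first of the following conditions, and Section 4 the second.

**Definition 1.** A random solution has *finite moments* on a ball $\mathcal A$ if the suprema over $\mathcal A\times[0,T]$ of $|\nabla^ju|$ and $|\nabla^jp|$, for $0\le j\le3$, have moments of all orders.

No constant in our estimates depends on the size of these moments.

**Definition 2.** Fix $0<h<1/2$. A solution on $\mathbb R^d\times[0,T]$ is *regular* if, for some finite and possibly random $K$,

$$
|u|\le K(1+|x|)^h,\qquad|p|\le K(1+|x|)^{2h},\qquad|\nabla u|\le K\log(2+|x|).\tag{5}
$$

These bounds leave room for Kolmogorov's growth $|x|^{1/3}$ with no outer scale, and for the slow growth of Gaussian gradients. Existence of smooth solutions is assumed, as in [7], although Appendix B proves it for a short time for a class of data. Uniqueness is proved in Appendix A:

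**Proposition 1.** *For regular solutions, $(u,\nabla p)$ is determined by the data $(u(\cdot,0),\Xi)$ and is a Borel function of them. Hence the law of the data determines the law of $(u,\nabla p)$.*

## 3. Incremental homogeneity and sweeping

### 3.1. Definitions of homogeneity

Write $w(x,x',t)=u(x,t)-u(x',t)$.

**Definition 3.** We say that $u\in\mathcal H_0(\mathcal A)$ at time $t$ if, for every $y$, the random fields $w(x+y,x'+y,t)$ and $w(x,x',t)$, with $x,x'\in\mathcal A\cap(\mathcal A-y)$, have the same law. We put $\mathcal H_0=\mathcal H_0(\mathbb R^d)$.

This is Frisch's definition, which [7] identifies with the lowest class of the hierarchy. The class $\mathcal H_m$ requires translation invariance of averages that contain, besides differences, $m$ undifferenced velocities. The class $\mathcal H_\omega^*$ requires this for every $m$, with the undifferenced velocities taken at arbitrary times.

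In this section $\mathcal A=B_{3L}$, the ball of radius $3L$ about the origin. Nothing is assumed about the flow outside $\mathcal A$. We use only (3) and two-point differences of (2). We may therefore allow an extra spatially uniform term in (2), so the frame may be accelerated.

Let $\|\cdot\|_m=\langle|\cdot|^m\rangle^{1/m}$. At a given time, put

$$
U_m=\sup_{x\in\mathcal A}\|u(x)\|_m,\qquad P_m=\sup_{x\in\mathcal A}\|p(x)\|_m,\qquad s_m(R)=\sup_{\substack{x,x'\in\mathcal A\\|x-x'|\le R}}\|w(x,x')\|_m .
$$

Constants $C$ in this section depend only on $d$.

### 3.2. The sweeping term in the balance equations

The generalized structure function is $F_n=\langle\prod_{k=1}^nw_{\alpha_k}(x_k,x_k',t)\rangle$. The sweeping term in its balance equation is [7,13]

$$
I_n=\sum_{k=1}^n(\nabla_{x_k}+\nabla_{x_k'})\cdot\Big\langle\mathcal U\prod_{l=1}^nw_{\alpha_l}(x_l,x_l')\Big\rangle,\qquad\mathcal U=\frac1{2n}\sum_{k=1}^n[u(x_k)+u(x_k')].\tag{6}
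$$

Because of the factor $\mathcal U$, the definition of $\mathcal H_0$ says nothing directly about $I_n$. We shall use the fact that $\mathcal H_0$ holds at each instant of an interval. This is still a condition on one-time statistics.

**Theorem 1.** *Let $u$ be a random solution with finite moments on $\mathcal A$, and let $u\in\mathcal H_0(\mathcal A)$ at each $t\in[0,T]$. Let $x_k,x_k'\in B_L$ with $|x_k-x_k'|\le R$. Let $1<q<\infty$ and $1/q+1/q'=1$. Then at each time*

$$
|I_n|\le C\,s_{nq}(R)^{n-1}\left[\frac{U_{q'}}{L}\,s_{nq}(R)+n\,\frac{P_{q'}}{L^2}\,R\right].\tag{7}
$$

**Proof.** We first localize the pressure. Fix a smooth radial $\kappa\ge0$ with unit integral and compact support in $B_1$, and put $\kappa_L(x)=L^{-d}\kappa(x/L)$. Let $\Gamma$ be the fundamental solution of $-\nabla^2$. The kernel $\Gamma_L=\Gamma-\kappa_L*\Gamma$ is integrable and, by the mean value property, supported in $B_L$. Since $-\nabla^2\Gamma_L=\delta-\kappa_L$, equation (3) gives on $B_{2L}$

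$$
p=p^{\rm loc}+p^{\rm far},\qquad p^{\rm loc}=\Gamma_L*\Theta,\qquad p^{\rm far}=\kappa_L*p.\tag{8}
$$

The part $p^{\rm loc}(x)$ is a translation-covariant functional of the velocity differences within distance $L$ of $x$. The other part satisfies $\|\nabla\nabla p^{\rm far}(x)\|_{q'}\le CP_{q'}/L^2$.

Now shift all $2n$ points by $y\in B_L$. Write $\delta_kf=f(x_k+y)-f(x_k'+y)$ and $G=\prod_k\delta_ku_{\alpha_k}$. Let $G_k$ and $G_{kl}$ be this product with the indicated factors omitted. Incompressibility gives $\nabla_y\cdot\mathcal U=0$, so

$$
I_n(y)=\nabla_y\cdot\langle\mathcal UG\rangle=\sum_k\langle G_k\,\mathcal U\cdot\delta_k\nabla u_{\alpha_k}\rangle.\tag{9}
$$

Apply Itô's formula to $G$ and average. By Definition 1 the martingale has mean zero and the remaining terms are continuous in time. We obtain

$$
\partial_t\langle G\rangle+I_n(y)+J(y)+\Pi(y)=0,\tag{10}
$$

where

$$
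\begin{aligned}
J&=\sum_k\Big\langle G_k\,\delta_k\big[(u-\mathcal U)\cdot\nabla u_{\alpha_k}+\partial_{\alpha_k}p^{\rm loc}-\nu\nabla^2u_{\alpha_k}\big]\Big\rangle-\sum_{k<l}\mathcal Q_{kl}\langle G_{kl}\rangle,\\
\Pi&=\sum_k\big\langle G_k\,\delta_k\partial_{\alpha_k}p^{\rm far}\big\rangle .
\end{aligned}
$$

Here $\mathcal Q_{kl}=t^{-1}\langle\delta_k\Xi_{\alpha_k}\,\delta_l\Xi_{\alpha_l}\rangle$, which is independent of $y$ and $t$ by (4).

The vector $u-\mathcal U$ is a linear combination of velocity differences. Thus $\langle G\rangle$ and $J$ are averages of fixed functionals of the differences on $B_{2L}+y\subset\mathcal A$. By $\mathcal H_0(\mathcal A)$ they are independent of $y$ at every time, and so is $\partial_t\langle G\rangle$. Equation (10) now shows that $I_n(y)+\Pi(y)$ is independent of $y$.

This constant equals its average against $\kappa_L$. Using (9) and integrating by parts,

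$$
I_n(0)=-\int\nabla\kappa_L(y)\cdot\langle\mathcal UG\rangle\,dy+\int\kappa_L(y)\,\Pi(y)\,dy-\Pi(0).
$$

Hölder's inequality gives

$$
|\langle\mathcal UG\rangle|\le U_{q'}\,s_{nq}(R)^n,\qquad|\Pi(y)|\le Cn\,s_{nq}(R)^{n-1}\,P_{q'}R/L^2.\tag{11}
$$

Since $\int|\nabla\kappa_L|\le C/L$, the estimate follows. ∎

**Corollary 1.** *Suppose that the hypotheses of Theorem 1 hold for every $L$, and that $U_{q'}=o(L)$ and $P_{q'}=o(L^2)$ as $L\to\infty$, for some $q'>1$. Then $I_n=0$ for every $n$, every configuration of points and every time.*

**Proof.** By $\mathcal H_0$, the quantity $s_{nq}(R)$ does not depend on $L$ once $L>R$. Let $L\to\infty$ in (7). ∎

### 3.3. The scaling exponent $\Delta_n$

Let $\lambda_n$ be the inertial-range exponent of $I_n$ when the configuration is scaled by $R$. The cascade term is assigned the exponent $\zeta_{n+1}-1$ in [7], and the conjecture stated there is that

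$$
\Delta_n\equiv\lambda_n-(\zeta_{n+1}-1)>0 .
$$

As usual, exponents refer to the limit $\nu\to0$ followed by $R\to0$. We take $\zeta_m$ to be the exponent of the absolute moment, so that $s_m(R)^m\sim R^{\zeta_m}$ for real $m>0$.

**Corollary 2.** *Consider flows that satisfy the hypotheses of Theorem 1 with a fixed $L$. Suppose that each $U_m$ and $P_m$ is bounded uniformly in $\nu$, and that the exponents $\zeta_m$ exist. Then $\lambda_n\ge\zeta_n$. If $\zeta_3=1$, then*

$$
\Delta_n\ge1-(\zeta_{n+1}-\zeta_n)\ge\tfrac23\qquad\text{for all }n\ge2.\tag{12}
$$

**Proof.** By Hölder's inequality, $\zeta_m$ is concave, with $\zeta_0=0$. It is therefore continuous for $m>0$. By the triangle inequality, $s_m$ is subadditive for $m\ge1$, so $\zeta_m\le m$.

Put $\xi=\zeta_{nq}/(nq)\le1$. The two terms of (7) have exponents $n\xi$ and $(n-1)\xi+1\ge n\xi$. Hence $\lambda_n\ge\zeta_{nq}/q$, and letting $q\downarrow1$ gives $\lambda_n\ge\zeta_n$. For $n\ge2$, concavity bounds the slope of $\zeta$ over $[n,n+1]$ by its slope over $[0,3]$, which is $1/3$. ∎

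No statistical model of the sweeping velocity enters this bound, and it holds for any amount of intermittency.

### 3.4. The $4/5$-law

Put $r=x-x'$ and $D_{ijk}(r)=\langle w_iw_jw_k\rangle$. For $0<\ell<L$, define the following averages over $|r|=\ell$, with $e=r/\ell$:

$$
D(\ell)=\overline{\langle|w|^2\rangle},\qquad S_0(\ell)=\overline{\langle|w|^2\,w\cdot e\rangle},\qquad S_\parallel(\ell)=\overline{\langle(w\cdot e)^3\rangle}.
$$

The classical relation between $S_0$ and $S_\parallel$ is derived from correlations of undifferenced velocities. It therefore needs a new proof under $\mathcal H_0$.

**Proposition 2.** *Under the hypotheses of Theorem 1, at each time there is a constant $c_0$, with $|c_0|\le C(U_3/L)^3$, such that*

$$
\frac{d}{d\ell}\big(\ell^{d+1}S_\parallel\big)=3\ell^dS_0+\frac{c_0\,\ell^{d+3}}{d(d+2)}.\tag{13}
$$

**Proof.** Let $A_{ij}=\partial_ju_i(x)$, and let primes refer to $x'$. If $H$ is a polynomial in $w$ and velocity derivatives, then $\langle H\rangle$ depends only on $r$. Hence $\partial_{r_i}\langle H\rangle=\langle\partial_iH\rangle=-\langle\partial_i'H\rangle$. This rule and incompressibility give

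$$
\begin{aligned}
\partial_{r_i}\partial_{r_j}\partial_{r_k}D_{ijk}
&=-\langle\partial_i\partial_j\partial_k'(w_iw_jw_k)\rangle
=2\langle\partial_i\partial_j(A'_{ik}w_jw_k)\rangle
=2\langle\partial_i(A'_{ik}A_{kj}w_j)\rangle\\
&=-2\langle\partial'_i(A'_{ik}A_{kj}w_j)\rangle
=2\langle(A'^2)_{jk}\,\partial_jw_k\rangle
=-2\langle\partial_j'[(A'^2)_{jk}w_k]\rangle\\
&=2\langle\operatorname{tr}A'^3\rangle-\langle w_k\,\partial_k'\operatorname{tr}A'^2\rangle .
\end{aligned}
$$

The last step uses $\partial_j(A^2)_{jk}=\frac12\partial_k\operatorname{tr}A^2$. The final average equals $\langle\partial'_k(w_k\operatorname{tr}A'^2)\rangle=-\langle\partial_k(w_k\operatorname{tr}A'^2)\rangle=0$. Therefore

$$
\partial_{r_i}\partial_{r_j}\partial_{r_k}D_{ijk}=c_0\equiv2\langle\operatorname{tr}A^3\rangle.\tag{14}
$$

Testing (14) against $\kappa_L(r)$ gives $|c_0|\le CL^{-3}s_3(L)^3\le C(U_3/L)^3$.

Given $\chi\in C_c^\infty(0,L)$, let $\psi$ be the radial function that vanishes near $\ell=L$ and satisfies $(\ell^{-1}\partial_\ell)^2\psi=\chi$. Near the origin it is a polynomial in $\ell^2$, so it is smooth. Moreover,

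$$
\partial_i\partial_j\partial_k\psi=\ell\chi\,(\delta_{ij}e_k+\delta_{ik}e_j+\delta_{jk}e_i)+\ell^2\chi'e_ie_je_k .
$$

Testing (14) against $\psi$, and integrating by parts twice on the right, yields

$$
-\int(3\ell^d\chi S_0+\ell^{d+1}\chi'S_\parallel)\,d\ell=c_0\int\psi\,\ell^{d-1}d\ell=\frac{c_0}{d(d+2)}\int\chi\,\ell^{d+3}d\ell .
$$

Since $\chi$ is arbitrary, this is (13). ∎

Let $\varepsilon=\nu\langle|\nabla u|^2\rangle$, and let $\Phi(\ell)$ be the spherical average of $2\operatorname{tr}[Q(0)-Q(r)]$.

**Theorem 2.** *Under the hypotheses of Theorem 1, for $0<\ell<L$,*

$$
\begin{aligned}
S_\parallel(\ell)={}&-\frac{12}{d(d+2)}\,\varepsilon\ell+\frac{6\nu}{\ell^{d+1}}\int_0^\ell\sigma^dD'(\sigma)\,d\sigma\\
&+\frac{3}{2\ell^{d+1}}\int_0^\ell(\ell^2-\sigma^2)\,\sigma^{d-1}(\Phi-\partial_tD)(\sigma)\,d\sigma+\mathcal E(\ell),
\end{aligned}\tag{15}
$$

*where*

$$
|\mathcal E(\ell)|\le C\left[\frac\ell L\,U_3\,s_3(\ell)^2+\frac{\ell^2}{L^2}\,P_3\,s_3(\ell)+\frac{\ell^3}{L^3}\,U_3^3\right].\tag{16}
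$$

*Under the hypotheses of Corollary 1 with $q'=3$, the error $\mathcal E$ is zero.*

**Proof.** Use (10) with $G=|w|^2$. The relative advection contributes $\nabla_r\cdot\langle|w|^2w\rangle$ to $J$. Since $(\nabla+\nabla')\cdot w=0$, the local pressure contributes

$$
2(\nabla+\nabla')\cdot\big\langle w\,[p^{\rm loc}(x)-p^{\rm loc}(x')]\big\rangle,
$$

which vanishes by $\mathcal H_0(\mathcal A)$. For the viscous term we use $2w\cdot\nabla^2u=\nabla^2|w|^2-2|\nabla u|^2$ and its counterpart at $x'$. The result is

$$
\nabla_r\cdot\langle|w|^2w\rangle=-4\varepsilon+(2\nu\nabla_r^2-\partial_t)\langle|w|^2\rangle+2\operatorname{tr}[Q(0)-Q(r)]-I_2-\Pi .
$$

Let $g(\sigma)$ be the spherical average of the right side. The divergence theorem gives $S_0(\ell)=\ell^{1-d}\int_0^\ell\sigma^{d-1}g\,d\sigma$. Integrating (13), we obtain

$$
S_\parallel(\ell)=\frac3{2\ell^{d+1}}\int_0^\ell(\ell^2-\sigma^2)\,\sigma^{d-1}g(\sigma)\,d\sigma+\frac{c_0\,\ell^3}{d(d+2)(d+4)} .
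$$

The kernel has total mass $3\ell/[d(d+2)]$, which gives the first term of (15). One integration by parts gives the viscous term. The error consists of the $c_0$ term and the contribution of $I_2+\Pi$. These are bounded by Proposition 2 and by (7) and (11) with $n=2$, $q=3/2$. For the last assertion, let $L\to\infty$. ∎

**Remark 1.** For incrementally stationary flow, $\partial_tD=0$. The forcing term in (15) is $O(\ell^3)$, and the viscous term is at most $6\nu s_2(\ell)^2/\ell$ in absolute value. Suppose that, as $\nu\to0$, $\varepsilon$ converges, $U_3$ and $P_3$ stay bounded, and $s_3(\ell)\to0$ with $\ell$ uniformly in $\nu$. Then $S_\parallel(\ell)/\ell\to-\frac45\varepsilon$ in three dimensions. Incremental isotropy is needed only to remove the average over directions.

## 4. The quasi-Lagrangian representation

Let $u$ be a regular random solution on $\mathbb R^d$. We take the release time $t_0$ of the particles as the origin of time. Let $X(y,t)$ solve $\partial_tX=u(X,t)$ with $X(y,0)=y$. By (5), trajectories do not escape to infinity in either direction of time. Hence $X(\cdot,t)$ is a volume-preserving diffeomorphism of $\mathbb R^d$.

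We encode velocity differences as smooth fields that vanish at the origin. Translations act on these fields by $(\tau_yf)(x)=f(x+y)-f(y)$, and $\tau_y\tau_z=\tau_{y+z}$. Define

$$
w_t(x)=u(x,t)-u(0,t),\qquad W_t^y=\tau_{X(y,t)}w_t,\qquad Y_t^y(z)=X(y+z,t)-X(y,t),\tag{17}
$$

and write $W_t=W_t^0$. Thus $W^y_t$ is the velocity field seen from particle $y$, and $Y_t^y$ gives the positions of the other particles relative to it.

Let $\sim$ denote equality in law. Then $u\in\mathcal H_0$ at time $t$ means that $\tau_yw_t\sim w_t$ for all $y$. The quasi-Lagrangian differences of [5–7], with reference point $x_0$, are the differences of $\tau_{-x_0}W_t^{x_0}$. The claim derived in [7] from $\mathcal H_\omega^*$ is

$$
\tau_{-x_0}W_t^{x_0}\sim w_t.\tag{18}
$$

### 4.1. Changing the reference particle

**Proposition 3.** *If $u\in\mathcal H_0$ at time $0$, then the joint law of $(W_t^y,Y_t^y)$ does not depend on $y$.*

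**Proof.** For $y,c\in\mathbb R^d$, put $u^{y,c}(x,t)=u(x+y+ct,t)-c$. The field $u-\Xi$ is differentiable in time, so we may apply the chain rule to it. This shows that $u^{y,c}$ is a regular solution of (2), with pressure $p(x+y+ct,t)$ and integrated force

$$
\Xi^{y,c}(x,t)=\Xi(x+y+ct,t)-\int_0^t(c\cdot\nabla)\Xi(x+y+cs,s)\,ds .
$$

For fixed $y$ and $c$, this is the Wiener integral $\int_0^t\Xi(x+y+cs,ds)$. It is centered Gaussian, and its covariance is (4), because the shift cancels in the argument of $Q$. Hence $\Xi^{y,c}\sim\Xi$.

Now choose $c=u(y,0)$, and call the resulting solution $u^{(y)}$. Its initial value is $\tau_yw_0$. Since $\Xi$ is independent of $u(\cdot,0)$, the conditional law of $\Xi^{y,c}$ given $u(\cdot,0)$ is still that of $\Xi$. The data of $u^{(y)}$ therefore have the law

$$
\operatorname{Law}(\tau_yw_0)\otimes\operatorname{Law}(\Xi)=\operatorname{Law}(w_0)\otimes\operatorname{Law}(\Xi).\tag{19}
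$$

By Proposition 1, the joint law of $u^{(y)}$ and its pressure gradient is independent of $y$.

The trajectory of $u^{(y)}$ starting at $z$ is $X(y+z,t)-y-ct$. So $(W_t^y,Y_t^y)$ is exactly the pair $(W_t^0,Y_t^0)$ computed from $u^{(y)}$, and the claim follows. ∎

### 4.2. Homogeneity in the frame of a particle

**Proposition 4.** *If the joint law of $(W_t^y,Y_t^y)$ does not depend on $y$, then $\tau_zW_t\sim W_t$ for every $z$.*

**Proof.** We omit $t$. Definition (17) gives the identities

$$
\tau_{Y^0(y)}W^0=W^y,\qquad Y^0(y)=-Y^y(-y).
$$

Let $\Psi\ge0$ be a bounded continuous functional, and let $\varphi\ge0$ be a continuous function with compact support. Substituting $z=Y^0(y)$, which preserves volume, we find

$$
\begin{aligned}
\int\varphi(z)\,\langle\Psi(\tau_zW^0)\rangle\,dz
&=\Big\langle\int\varphi(Y^0(y))\,\Psi(W^y)\,dy\Big\rangle
=\int\big\langle\varphi(-Y^y(-y))\,\Psi(W^y)\big\rangle\,dy\\
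&=\int\big\langle\varphi(-Y^0(-y))\,\Psi(W^0)\big\rangle\,dy
=\langle\Psi(W^0)\rangle\int\varphi(z)\,dz .
\end{aligned}
$$

The third equality applies the hypothesis at each fixed $y$. The fourth holds because $y\mapsto-Y^0(-y)$ is also a volume-preserving bijection. All integrands are nonnegative, so the exchanges of integrals are justified.

The function $z\mapsto\langle\Psi(\tau_zW^0)\rangle$ is continuous and $\varphi$ is arbitrary. Hence this function equals $\langle\Psi(W^0)\rangle$ everywhere. ∎

### 4.3. The return to the Eulerian representation

**Proposition 5.** *Suppose that $\tau_zW_t\sim W_t$ for every $z$. Then for every measurable functional $0\le\Psi\le1$,*

$$
\left|\frac1{|B_L|}\int_{B_L}\langle\Psi(\tau_yw_t)\rangle\,dy-\langle\Psi(W_t)\rangle\right|\le\Big\langle\min\Big(1,\frac{d\,|X(0,t)|}L\Big)\Big\rangle.\tag{20}
$$

*The right side tends to zero as $L\to\infty$.*

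**Proof.** Let $\rho=X(0,t)$. In each realization,

$$
\int_{B_L}\Psi(\tau_yW_t)\,dy=\int_{B_L+\rho}\Psi(\tau_yw_t)\,dy .
$$

Replacing $B_L+\rho$ by $B_L$ changes the right side by at most $|B_L\setminus(B_L+\rho)|\le|B_L|\min(1,d|\rho|/L)$. The left side has mean $|B_L|\langle\Psi(W_t)\rangle$. This proves (20), and dominated convergence gives the limit. ∎

**Theorem 3.** *Let $u$ be a regular random solution with $u\in\mathcal H_0$ at time $0$, and let $t\in[0,T]$.*

*(a) The quasi-Lagrangian field is incrementally homogeneous at time $t$, and its law does not depend on $x_0$.*

*(b) This law is the limit, in total variation, of the Eulerian laws averaged over balls of growing radius.*

*(c) The equality (18) holds if and only if $u\in\mathcal H_0$ at time $t$.*

*(d) If $w_s\sim w_0$ for some $s\in[0,T]$, then the processes $(W_{s+t})_{0\le t\le T-s}$ and $(W_t)_{0\le t\le T-s}$ have the same law.*

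**Proof.** Propositions 3 and 4 give $\tau_{-x_0}W_t^{x_0}\sim\tau_{-x_0}W_t\sim W_t$, which is (a). Proposition 5 gives (b).

If $u\in\mathcal H_0$ at time $t$, the spatial average in (20) equals $\langle\Psi(w_t)\rangle$ for every $L$. Hence $w_t\sim W_t$, and (18) follows from (a). Conversely, (18) and (a) imply that the law of $w_t$ is translation invariant. This proves (c).

For (d), the assumption $w_s\sim w_0$ gives $\mathcal H_0$ at time $s$, so $W_s\sim w_0$ by (c). Put $y=X(0,s)$ and $c=u(y,s)$, and consider the regular solution

$$
\tilde u(x,t)=u(x+y+ct,\,s+t)-c .
$$

Its initial value is $W_s$. The variables $y$, $c$ and $W_s$ are jointly independent of the increments of $\Xi$ after time $s$. As in Proposition 3, the data of $\tilde u$ have the law (19), so $\tilde u\sim u^{(0)}$ on $[0,T-s]$. The quasi-Lagrangian fields of $\tilde u$ and $u^{(0)}$ are $W_{s+t}$ and $W_t$ respectively. ∎

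The theorem requires no moment of the velocity, and no assumption on the correlation between $u(0,0)$ and the initial differences. Part (c) gives equality of all one-time correlation tensors that exist. Part (d) derives many-time stationarity of the quasi-Lagrangian field, which the diagrammatic theory [6] uses, from one-time symmetries of Eulerian differences.

**Remark 2.** Propositions 4 and 5 are kinematic. Many-time global homogeneity implies the hypothesis of Proposition 4 directly, so the classical equality for velocity differences is recovered. Parts (a)–(c) hold for any force for which the law of the data of $u^{(y)}$ is independent of $y$.

**Corollary 3.** *In Theorem 3, suppose that $K$ has moments of all orders. Suppose also that $W_t$, with pressure $p(x+X(0,t),t)$, has finite moments on every ball. Then the quasi-Lagrangian structure functions satisfy the balance equations with $I_n=0$, and satisfy (15) with $\mathcal E=0$.*

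**Proof.** Repeat the chain rule of Proposition 3, with $y+ct$ replaced by the adapted $C^1$ path $\rho(t)=X(0,t)$. It shows that $W_t$ solves (2), up to a spatially uniform term, with integrated force $\int_0^t\Xi(x+\rho(s),ds)$. This is a continuous martingale with covariation $tQ(x-x')$. By Lévy's characterization it is a Wiener process satisfying (4).

By (5), $(1+|\rho|)^{1-h}\le1+KT$. Hence $U_3=O(L^h)$ and $P_3=O(L^{2h})$ in the frame of the particle. Theorem 3(a) supplies $\mathcal H_0$ at every time, so Corollary 1 and Theorem 2 apply. ∎

The particle-frame approach of Monin and Yaglom is thus valid when incremental homogeneity is assumed of the initial data alone.

## 5. How far the hypotheses can be relaxed

### 5.1. The hypotheses do not imply $\mathcal H_1$

Suppose that $u(0,t)=0$ at some time. Then $\mathcal H_1$ would give

$$
\langle|u(x)|^2\rangle=\langle u(x)\cdot w(x,0)\rangle=\langle u(0)\cdot w(0,-x)\rangle=0 .
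$$

So no nonzero quasi-Lagrangian field belongs to $\mathcal H_1$, although all its sweeping terms vanish under the conditions of Corollary 3.

For an example in an inertial frame, let $\theta$ be a uniform random phase, and take $p=0$ and

$$
u=\big(0,\;e^{-\nu t}\cos(x_1+\theta)-\cos\theta,\;0,\dots,0\big).
$$

This solution is in $\mathcal H_0$ at all times and satisfies the hypotheses of Theorems 1–3. Since $u(0,0)=0$, it lies in neither $\mathcal H_1$ nor $\mathcal H^*_\omega$.

### 5.2. The equations of motion are needed

For arbitrary incompressible fields, even one-time global homogeneity and stationarity do not imply (18). Let $\theta$ and $\phi$ be independent uniform phases, and put

$$
u(x,t)=\big(\cos(x_2+\phi),\;\cos(x_1+\theta+t\sin\phi)\big).
$$

The pair $(\theta+t\sin\phi,\phi)$ is uniform on the torus. The one-time law is therefore homogeneous and independent of $t$.

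Along the trajectory from the origin, the phases $\xi=X_1+\theta+t\sin\phi$ and $\eta=X_2+\phi$ satisfy

$$
\dot\xi=\cos\eta+\sin\phi,\qquad\dot\eta=\cos\xi .
$$

Replacing $\sin\phi$ by $\sin\eta$ gives an area-preserving system. Its solution $(\xi^0,\eta^0)$, with the same initial values, stays uniformly distributed. Taylor expansion gives

$$
\xi-\xi^0=-\tfrac12t^2\cos\theta\cos\phi+O(t^3),\qquad\eta-\eta^0=O(t^3).
$$

The quantity $(\partial_1u_2)(\partial_2^2u_1)$ has Eulerian mean zero. At the particle its mean is $\langle\sin\xi\cos\eta\rangle=-t^2/8+O(t^3)$, so (18) fails. This explains why the kinematic argument of [7] needed a many-time hypothesis.

### 5.3. Loss of incremental homogeneity in the Eulerian frame

The condition in Theorem 3(c) does not follow from the initial one. It fails when the initial differences are independent of the velocity at the reference point, which is what Kolmogorov [1] postulated.

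**Theorem 4.** *Let $u$ be an unforced regular random solution, with $\nabla u$, $\nabla\nabla u$ and $\nabla p$ bounded by a nonrandom constant. Suppose that $u\in\mathcal H_0$ at time $0$, and that $b=u(0,0)$ is independent of $w_0$ (for example, $b=0$). Then*

$$
\langle\Theta(0,t)\rangle-\langle\Theta(X(0,t),t)\rangle=\tfrac12t^2\,\big\langle(\nabla^2p(0,0))^2\big\rangle+o(t^2).\tag{21}
$$

*Unless the initial pressure is almost surely harmonic, both $\mathcal H_0$ and (18) fail for all sufficiently small $t>0$.*

**Proof.** Let $a=\nu\nabla^2u-\nabla p$ be the acceleration field, and put $z(t)=X(0,t)-bt$. Then $z(t)/t^2$ is bounded by a nonrandom constant and tends to $a(0,0)/2$ as $t\to0$.

By Proposition 1, $W_t$ is a function of $w_0$, so it is independent of $b$. Theorem 3(a) then gives

$$
\tau_{z(t)}w_t=\tau_{-bt}W_t\sim W_t .
$$

Hence $\langle\Theta(X(0,t),t)\rangle=\langle\Theta(z(t),t)\rangle$. By the mean value theorem and dominated convergence,

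$$
\langle\Theta(z(t),t)\rangle-\langle\Theta(0,t)\rangle=\tfrac12t^2\,\langle(a\cdot\nabla\Theta)(0,0)\rangle+o(t^2).
$$

The proof of Proposition 3 shows that $a(\cdot,0)$ and $\Theta(\cdot,0)$ are jointly homogeneous, so $\langle\nabla\cdot(a\Theta)\rangle=0$. By (3), $\nabla\cdot a=\Theta$. Thus $\langle a\cdot\nabla\Theta\rangle=-\langle\Theta^2\rangle$ at time $0$, which gives (21).

Since $\Theta$ is a functional of the differences, (18) fails whenever the left side of (21) is nonzero. By Theorem 3(c), so does $\mathcal H_0$. ∎

For data with bounded derivatives, this is the extension to the Euler and Navier–Stokes equations anticipated in [8].

## 6. Discussion and conclusion

For Navier–Stokes flows of the kind considered here, $\mathcal H_0$ replaces both of the stronger assumptions of [7]. It replaces $\mathcal H_1$ in the elimination of sweeping and in the $4/5$-law. It replaces $\mathcal H^*_\omega$ in the return from the quasi-Lagrangian representation, and for incrementally homogeneous data it is also necessary there. No modification of the equations of motion is required.

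The answer to the consistency question of [8] depends on the frame. In a fixed frame, incremental homogeneity can be lost immediately. In the frame of a fluid particle it is conserved exactly, and the statistics in that frame are the spatially averaged Eulerian statistics. The proof relies on conservation of volume, which the Burgers equation lacks.

Three restrictions remain. We have assumed that smooth solutions exist on the time interval considered. Theorem 3 concerns the whole space, with velocity growth slower than $|x|^{1/2}$. Theorems 1 and 2 apply inside a bounded region of an arbitrary flow, but they assume exact incremental homogeneity there. How a flow driven inhomogeneously approaches that symmetry at small scales is a separate question, which we have not addressed.

## Appendix A. Uniqueness of regular solutions

We prove Proposition 1. Let $(u,p)$ and $(\tilde u,\tilde p)$ be regular solutions with the same data. Constants may now depend on $K$, $h$, $\nu$ and $d$. The differences $v=u-\tilde u$ and $\pi=p-\tilde p$ satisfy

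$$
\partial_tv+u\cdot\nabla v+v\cdot\nabla\tilde u=-\nabla\pi+\nu\nabla^2v,\qquad-\nabla^2\pi=\partial_\alpha\partial_\beta H_{\alpha\beta},
$$

where $H=u\otimes u-\tilde u\otimes\tilde u$ and $|H|\le C(1+|x|)^h|v|$. For $R\ge1$, put

$$
E(R,t)=R^{-d-1}\int_{B_R}|v|^2dx,\qquad N(t)=\sup_{R\ge1}E(R,t).
$$

By (5), $E(R,t)\le CR^{2h-1}$, so $N$ is bounded.

**The pressure.** Let $\pi_\Lambda=\partial_\alpha\partial_\beta(-\nabla^2)^{-1}(H_{\alpha\beta}\mathbf 1_{B_\Lambda})$. The function $\pi-\pi_\Lambda$ is harmonic in $B_\Lambda$. By (5) and Plancherel's theorem, its root mean square there is $O(\Lambda^{2h})$. Its gradient on any fixed ball is therefore $O(\Lambda^{2h-1})$, which tends to zero as $\Lambda\to\infty$.

Split the source of $\pi_\Lambda$ at radius $4R$. By Plancherel's theorem, the inner part contributes at most $CR^{h+(d+1)/2}N^{1/2}$ in $L^2$. On $B_{2R}$, the gradient of the outer contribution is at most

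$$
C\int_{|y|>4R}\frac{|H(y)|}{|y|^{d+1}}\,dy\le C\sum_{j\ge2}(2^jR)^{h-1/2}N^{1/2}\le CR^{h-1/2}N^{1/2}.
$$

Letting $\Lambda\to\infty$, we conclude that

$$
\inf_{c\in\mathbb R}\|\pi-c\|_{L^2(B_{2R})}\le CR^{h+(d+1)/2}N^{1/2}.\tag{A.1}
$$

**The energy.** Take a cutoff $0\le\varphi\le1$ equal to $1$ on $B_R$ and supported in $B_{2R}$, with $|\nabla\varphi|\le C/R$ and $|\nabla^2\varphi|\le C/R^2$. For any constant $c$,

$$
\frac d{dt}\int\varphi|v|^2\le\int|v|^2\big(|u||\nabla\varphi|+\nu|\nabla^2\varphi|+2\varphi|\nabla\tilde u|\big)+2\int|\pi-c|\,|v|\,|\nabla\varphi| .
$$

By (5) and (A.1), the right side is at most $CR^{d+1}\log(2+R)\,N$ for the best $c$. Hence

$$
E(R,t)\le C\log(2+R)\int_0^tN(s)\,ds .
$$

Use this bound for $R\le\Lambda$, and the bound $E\le C\Lambda^{2h-1}$ for $R>\Lambda$. Gronwall's inequality gives

$$
N(t)\le C\Lambda^{2h-1}(2+\Lambda)^{Ct}.
$$

Letting $\Lambda\to\infty$ shows that $v=0$ for $t<(1-2h)/C$. Finitely many repetitions cover $[0,T]$, and then $\nabla\pi=0$.

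**Measurability.** Normalize $p(0,t)=0$. The regular triples $(u,p,\Xi)$ form a countable union of closed sets in the Polish space of continuous paths of smooth fields. The map to the data is continuous and, as just shown, injective. By the Lusin–Souslin theorem, its image is Borel and its inverse is a Borel map. ∎

## Appendix B. Solutions with no outer scale

Let $V$ be a smooth, nonconstant, solenoidal and $2\pi$-periodic field. Let $\theta_k$ be independent and uniform on the torus. For $0<h<1/2$, put

$$
u(x,0)=\sum_{k\ge0}2^{hk}\big[V(2^{-k}x+\theta_k)-V(\theta_k)\big].\tag{B.1}
$$

This field is in $\mathcal H_0$. Its Hölder seminorm $[u]_h=\sup|u(x)-u(x')|/|x-x'|^h$ and all its derivatives of positive order are bounded by nonrandom constants. The summands are independent and centered, so $D(\ell)$ is comparable to $\ell^{2h}$ for large $\ell$. For $h=1/3$ this is Kolmogorov scaling up to arbitrarily large separations. No homogeneous field of finite variance has these differences.

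**Proposition 6.** *For $Q=0$ and any $\nu\ge0$, the data (B.1) have a regular solution on a nonrandom interval $[0,T]$ with $T>0$. The constant $K$ is nonrandom, and all spatial derivatives of positive order of $u$ and $p$ are bounded by nonrandom constants.*

**Proof.** Each partial sum of (B.1) is periodic. It has a smooth periodic solution, which continues as long as its derivatives stay bounded [31]. We obtain bounds independent of the truncation.

Let $M=[u]_h+[\nabla u]_h$, so that $\sup|\nabla u|\le CM$. Let $p_j$ be the Littlewood–Paley block of the pressure at wavenumber $2^j$, $j\in\mathbb Z$. By incompressibility, a constant may be subtracted from $u$ in the pressure equation. As in [30], this gives

$$
p_j(x)=\int2^{jd}\,k_{\alpha\beta}(2^jy)\,w_\alpha(x-y,x)\,w_\beta(x-y,x)\,dy\tag{B.2}
$$

with a fixed Schwartz kernel $k$. Combining (B.2) with (3) and $[\Theta]_h\le CM^2$, we get

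$$
\sup|p_j|\le CM^2\min\big(2^{-2hj},\,2^{-(2+h)j}\big).
$$

Since $2h<1$, summation bounds $[p]_{2h}$ by $CM^2$. It gives the same bound for the suprema and $h$-seminorms of $\nabla p$ and $\nabla\nabla p$.

If $\partial_tf+u\cdot\nabla f-\nu\nabla^2f=F$, then

$$
[f(t)]_h\le[f(0)]_h+\int_0^t\big(h\sup|\nabla u|\,[f]_h+[F]_h\big)\,ds.\tag{B.3}
$$

This follows from the maximum principle for $(f(x)-f(x'))/|x-x'|^h$, with diffusion operator $\nu(\nabla+\nabla')^2$.

Applying (B.3) to $u$ and $\nabla u$ gives $M(t)\le M(0)+C\int_0^tM^2ds$. So $M$ stays bounded on an interval $[0,T]$ that is independent of the truncation and of the phases. For $f=\nabla^mu$ with $m\ge2$, the bound on $[F]_h$ is linear in $[f]_h$ once the lower derivatives are bounded. By induction, all higher derivatives of $u$ and $p$ are bounded on the same interval. Equation (2) then bounds $u(0,t)$, and bounds $\partial_t\nabla^mu$ locally in space.

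The Arzelà–Ascoli theorem gives a subsequence converging locally with all spatial derivatives. The normalized pressures $\sum_j[p_j(x)-p_j(0)]$ converge too, by (B.2) and the bound on $p_j$. The limit solves (2) and has the stated bounds. It is measurable in the phases by Proposition 1. ∎

Theorem 3, Corollary 3 and Theorem 4 therefore apply to these flows with no further assumption, in every dimension $d\ge2$.
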